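# A short proof of the excluded-minor theorem for ribbon graphs of link diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moffatt proved that a ribbon graph represents a link diagram if and only if it has none of three ribbon graphs as a minor. We give a self-contained proof by a single induction on the number of edges. We draw the block containing one edge on the sphere, and draw everything else inside the vertices of that block. The proof uses no chord diagrams, no intersection graphs and no structure theorem for partial duals.

## 1. Introduction

Dasbach, Futer, Kalfagianni, Lin and Stoltzfus [5] associated a ribbon graph $\mathbb A(D)$ with each link diagram $D$. A ribbon graph of this form is said to *represent a link diagram*. Let $\mathcal X$ consist of the following three ribbon graphs.

- $B_{\bar1}$ has one vertex and one twisted loop.
- $B_3$ is orientable and has one vertex and three loops, in the cyclic order $abcabc$.
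- $\theta_t$, the toroidal theta graph, is orientable and has two vertices joined by three edges, in the cyclic order $abc$ at both vertices.

**Theorem** (Moffatt [9]). *A ribbon graph represents a link diagram if and only if it has no minor in $\mathcal X$.*

### Previous proofs

Moffatt's proof uses Chmutov's partial duality [2] and the plane-biseparation theorem [8, Theorem 6.1]. The result also has counterparts in other settings. Manturov [7] proves the orientable case in the language of framed 4-valent graphs. Johnson obtained that case for 2-regular digraphs, as reported in [1, Theorem 2.1]. A delta-matroid version follows from work of Duchamp [6], as explained in [4], and is generalised in [3]. I know the results of Johnson and Duchamp only through these accounts.

The proofs in [3, 7, 9] share one scheme, and Manturov's is the shortest version I know. In ribbon graph terms, its steps are:

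1. Pass to a ribbon graph with one vertex, that is, to a chord diagram.
2. Show that it represents a link diagram if its intersection graph is bipartite.
3. Otherwise take a shortest odd cycle, and identify its chords as a particular diagram $B_{2k+1}$.
4. Reduce this infinite family to $B_3$ by repeatedly contracting pairs of loops.

In [9], step 2 is deduced from the biseparation theorem. In [7], steps 2 and 3 are taken from Manturov's earlier proof of Vassiliev's conjecture, and step 4 is left as an exercise.

### What is new

We prove the full theorem, including non-orientable and disconnected ribbon graphs, without any of these four steps. The new observation is that induction lets us assume that $G-e$ is plane. Only the block containing $e$ then needs attention, and a non-plane block contains a Möbius cycle or a subdivided $\theta_t$ as a *subgraph*. Thus there is no auxiliary graph, no infinite family to identify, and no loop contraction to compute.

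Section 2 translates the definitions. Its content is known in other language [2, 7, 9], but we prove it in full. Section 3 contains the argument. Only textbook facts about graphs and surfaces are assumed.

## 2. Frames

A *ribbon graph* is a surface made of disjoint vertex discs and disjoint edge rectangles. Each rectangle is attached to vertex boundaries along two opposite sides, its *ends*. We call its other two sides its *flanks*. A ribbon graph is *plane* if each component embeds in the sphere. All embeddings are piecewise linear.

A *minor* is obtained by deleting edges, contracting edges and deleting isolated vertices. To *contract* an edge $e$ with incident vertices $u,v$, possibly equal, replace $u\cup e\cup v$ by one new vertex disc for each of its boundary circles.

To construct $\mathbb A(D)$, cover each crossing of $D$ by a small rectangle whose diagonals are the two strands. The A-smoothing replaces the diagonals by one pair of opposite sides; switching the crossing would select the other pair. Smoothing all crossings gives disjoint circles. Attach an abstract disc to each circle. These discs are the vertices of $\mathbb A(D)$, and the rectangles are its edges.

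The **frame** $F(G)$ of a ribbon graph $G$ is what remains when the interiors of its vertices are removed. It consists of the solid rectangles, arcs joining their corners in pairs, and a free circle for each isolated vertex. In the frame we forget which sides were ends. A frame is *planar* if it embeds in the sphere.

Given a frame, choose either pair of opposite sides of each rectangle as its ends. The ends and arcs form disjoint circles, and attaching a disc to every circle gives a ribbon graph with that frame. (The ribbon graphs obtained in this way from $F(G)$ are the partial duals of $G$.)

**Lemma 1.**

(a) *$G$ represents a link diagram if and only if $F(G)$ is planar.*

(b) *In a planar frame, the ends can be chosen to give a plane ribbon graph.*

(c) *If $G$ has a minor in $\mathcal X$, then $F(G)$ is not planar, and every ribbon graph with frame $F(G)$ has a minor in $\mathcal X$.*

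*Proof.* (a) The construction of $\mathbb A(D)$ draws its frame in the plane. Conversely, draw $F(G)$ in the plane and replace each rectangle by its diagonals. Choose the over-strand so that the A-smoothing gives the ends. The resulting diagram $D$ has $\mathbb A(D)=G$.

(b) This is Tait's construction, applied to each component. A connected frame in the sphere is a circle or a 4-regular graph with thickened vertices. Its regions are therefore discs and have a checkerboard colouring. Take the black regions as vertices.

(c) We first examine the frames of the members of $\mathcal X$.

The frame of $B_{\bar1}$ is a rectangle with two arcs joining diagonally opposite corners. By symmetry, both choices of ends give $B_{\bar1}$. The frame is not planar, since it contains a $K_5$ on the four corners and the centre.

In the frame of $B_3$, direct the arcs along the vertex boundary. Two arcs run from $a$ to $b$, two from $b$ to $c$, and two from $c$ to $a$. Incoming and outgoing arcs alternate around each rectangle. So every choice of ends gives an orientable ribbon graph whose vertex boundaries follow these directions. There is either one vertex reading $abcabc$ or two vertices reading $abc$, and changing one choice switches between the two cases. Hence the ribbon graphs with this frame are exactly $B_3$ and $\theta_t$. The frame is not planar, since the vertex boundary of $B_3$ and the centre lines of its three edges form a $K_{3,3}$.

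Now, on frames, deleting an edge replaces its rectangle by its ends, and contracting it replaces the rectangle by its flanks. Deleting an isolated vertex discards a free circle. So if $X\in\mathcal X$ is a minor of $G$, then $F(X)\subseteq F(G)$, and $F(G)$ is not planar. If $G'$ has the same frame as $G$, the same replacements and discards are minor operations on $G'$. They give a minor of $G'$ with frame $F(X)$, which belongs to $\mathcal X$ by the above. ∎

## 3. The proof

We use blocks in the usual sense, with each loop and each cut edge forming a block of its own. A block with more than one edge is loopless and stays connected when any vertex is deleted. If $B$ is a block of a connected graph $G$, then each component of $G-E(B)$ contains exactly one vertex of $B$.

**Lemma 2.** *A block $B$ with no $B_{\bar1}$ or $\theta_t$ minor is plane.*

*Proof.* No cycle of $B$ is a Möbius band, since such a cycle contracts to $B_{\bar1}$. So $B$ is orientable. We claim that the centre line of every cycle $C$ separates the surface $B$.

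Suppose not. Then some path $P$ leaves $C$ on the left and returns to it on the right, meeting $C$ only at its endpoints, which may coincide.

We can arrange that the endpoints are distinct. Suppose both are $v$. Since $B$ is a block with more than one edge, $P-v$ and $C-v$ are non-empty and $B-v$ is connected. Take a shortest path $Q$ in $B-v$ from $C-v$ to $P-v$. By symmetry, assume that $Q$ leaves $C$ on the left. Replace $P$ by the path that follows $Q$ and then follows $P$ to reach $v$ on the right.

Now $C\cup P$ is a subdivided orientable theta graph. It is not plane, because $P$ joins the two sides of $C$. It is therefore a subdivision of $\theta_t$, a contradiction. This proves the claim.

It is standard that a connected ribbon graph in which every cycle separates is plane; we recall why. Let $B$ have $n$ vertices, $m$ edges and $f$ boundary components. Modulo 2, each cycle is the sum of the boundary walks on its left, and all $f$ boundary walks sum to zero. The cycle space has dimension $m-n+1$, so $m-n+1\le f-1$. Hence $n-m+f\ge2$, and capping the boundary components gives a sphere. ∎

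**Proof of the Theorem.** By Lemma 1(a) and (c), a ribbon graph that represents a link diagram has no minor in $\mathcal X$.

Conversely, suppose that $G$ has no minor in $\mathcal X$. By Lemma 1(a), it suffices to show that $F(G)$ is planar. We use induction on the number of edges. Components can be drawn side by side, and the frame of an isolated vertex is a circle. So assume that $G$ is connected and has an edge $e$.

By induction, $F(G-e)$ is planar. By Lemma 1(b), we can choose the ends of the edges other than $e$ afresh so that $G-e$ becomes plane. This does not change $F(G)$. In particular $G$ stays connected and, by Lemma 1(c), still has no minor in $\mathcal X$. So we may assume that **$G-e$ is plane**.

Let $B$ be the block of $G$ containing $e$. By Lemma 2, we can embed $B$ in a sphere $S$. For each vertex $v$ of $B$, let $H_v$ be the component of $G-E(B)$ containing $v$. The $H_v$ are pairwise disjoint, and together with $B$ they make up $G$. Each $H_v$ is plane, being a subgraph of $G-e$.

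Embed $H_v$ in a sphere of its own and remove the interior of $v$. What remains is a disc, bounded by $\partial v$, that contains $F(H_v)$. Put this disc in place of the disc $v$ in $S$, gluing by the identity on $\partial v$. The edges of $H_v$ then lie inside $\partial v$ and those of $B$ lie outside, so it does not matter how their ends interleave. Doing this for every vertex $v$ of $B$ gives a sphere containing

$$F(B)\cup\bigcup_v F(H_v)=F(G).\qquad ∎$$

## 4. Remarks

**Relation to biseparations.** The final gluing is a direct picture of a very special case of one direction of Moffatt's biseparation theorem [8]. Making $G-e$ plane first is what allows this special case to suffice.

**Mirror images.** The proof also applies if one distinguishes an oriented ribbon graph from its mirror image, orienting the state circles by their nesting parity as in [5]. Each member of $\mathcal X$ is equivalent to its mirror image. In Lemma 1(a), draw the components side by side, and reflect any that has the wrong orientation before choosing the over-strands.
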